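# A short proof of Schofer's formula for CM values of Borcherds forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schofer expressed the average of a regularized theta lift over a CM cycle through the derivative of an Eisenstein series of weight one. We give a short, self-contained proof for all lattices and all signatures $(n,2)$. It does not quote the Siegel–Weil formula or the theory of incoherent Eisenstein series. It needs no asymptotics of Whittaker functions and no bound on the Fourier coefficients of the input form. The idea is to treat the Eisenstein series of weights $1$ and $-1$ together, so that the vanishing of the first fixes the normalization of the second.

## 1. The theorem

Let $(V,Q)=V_+\oplus U$ be a rational quadratic space, with $V_+$ of signature $(n,0)$ and $U$ of signature $(0,2)$. Let $L\subset V$ be an even lattice, and put
$$M=L\cap U,\qquad \Delta=|M^\vee/M|.$$
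Let $S_L\subset S(V(\mathbb A_f))$ be the span of the functions $\varphi_\eta=\operatorname{char}(\eta+\hat L)$ for $\eta\in L^\vee/L$. Define $S_M$ and its basis $\varphi_\mu$ in the same way. If $\varphi\in S_L$ and $x\in V_+$, then $\varphi(x+\cdot)\in S_M$.

Identify $U$ with an imaginary quadratic field $k$, so that $Q$ is a negative multiple of the norm $\mathrm{Nm}$. Let $-d_k$ be the discriminant of $k$ and $\chi$ its quadratic character. Then $H=SO(U)$ is the norm-one torus, and $H(\mathbb Q)$ is discrete and cocompact in $H(\mathbb A_f)$. We write $\operatorname{Av}_h$ for the mean over $[H]=H(\mathbb Q)\backslash H(\mathbb A_f)$. Everything we average is invariant under a fixed open subgroup, so these are finite averages.

Write $\tau=u+iv$, $e(z)=e^{2\pi iz}$ and $q^m=e(m\tau)$. Let
$$F(\tau)=\sum_\eta\sum_{m\gg-\infty}c_\eta(m)q^m\varphi_\eta$$
be a weakly holomorphic modular form of weight $1-n/2$ for the Weil representation on $S_L$. At the CM point given by $U$ and $h\in H(\mathbb A_f)$, the theta kernel and Borcherds' lift [Bo] are
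$$\theta(\tau,h;\varphi)=v\sum_{x\in V_+,\ y\in U}\varphi(x+h^{-1}y)\,e\big(Q(x)\tau+Q(y)\bar\tau\big),$$
$$\Phi(h;F)=\operatorname*{CT}_{\sigma=0}\ \lim_{t\to\infty}\int_{\mathcal F_t}\theta(\tau,h;F(\tau))\,v^{-\sigma-2}\,du\,dv .$$
Here $\mathcal F_t$ is the standard fundamental domain of $\Gamma=SL_2(\mathbb Z)$ cut off at height $t$, and CT is the constant term after continuation from large $\operatorname{Re}\sigma$.

Let $\omega$ be the Weil representation on $S_M$. Put $\tau_+=\tau$ and $\tau_-=\bar\tau$. For $\varphi\in S_M$ and $\operatorname{Re}s>1$ define
$$E_\pm(\tau,s;\varphi)=\sum_{\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash\Gamma}(\omega(\gamma)\varphi)(0)\,\frac{\operatorname{Im}(\gamma\tau)^{s/2}}{c\tau_\pm+d},\tag{1}$$
where $\Gamma_\infty$ is the upper triangular subgroup. Then $E_+$ and $vE_-$ are Schofer's series $E(\tau,s;\varphi,+1)$ and $E(\tau,s;\varphi,-1)$ in classical notation (cf. [BY, §2.2]). After continuation to $s=0$, write
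$$\mathcal E(\tau;\varphi)=\partial_sE_+(\tau,s;\varphi)\big|_{s=0}=\sum_m b(m,v;\varphi)\,q^m .$$
Set $\kappa^U(m;\varphi)=0$ for $m<0$. For $m\ge0$ set
$$\kappa^U(m;\varphi)=\lim_{v\to\infty}\big(b(m,v;\varphi)-\delta_{m,0}\,\varphi(0)\log v\big),\tag{2}$$
$$\kappa_\eta(m)=\sum_{x\in V_+}\kappa^U\big(m-Q(x);\,\varphi_\eta(x+\cdot)\big).\tag{3}$$
The sum (3) is finite. Splitting $\eta+L$ into cosets of $(L\cap V_+)\oplus M$ turns it into [S, Definition 3.3].

**Theorem (Schofer).** *The limits (2) exist, and:*

(i) *$\Phi(h;F)$ is finite for every $h$.*

(ii) $\displaystyle \operatorname{Av}_h\Phi(h;F)=\sum_\eta\sum_{m\ge0}c_\eta(-m)\,\kappa_\eta(m).$

The CM points may lie on the divisor of the Borcherds form, and no integrality of the $c_\eta(m)$ is needed. The constants are evaluated for every lattice in §5.

In the normalization of [S, Lemma 2.16], $[H]$ has volume $2$ and the CM cycle $Z(U)_K$ has $4/\operatorname{vol}(K_T)$ points. The group $\mathrm{GSpin}(U)(\mathbb A_f)$ maps onto $H(\mathbb A_f)$ by Hilbert 90, and $\theta$ does not depend on the orientation of $U$. So $\operatorname{Av}_h$ is the mean over $Z(U)_K$. Multiplying (ii) by $2$ gives [S, Theorem 3.4], and multiplying by $4/\operatorname{vol}(K_T)$ gives [S, Theorem 1.1].

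**The constant at $m=0$.** In [S, Definition 2.17 and Lemma 2.21], the limit (2) at $m=0$ is replaced by the value $k_0\,\varphi(0)$, where
$$k_0=\log d_k+2\frac{\Lambda'(1)}{\Lambda(1)},\qquad \Lambda(s)=\pi^{-(s+1)/2}\,\Gamma\!\left(\tfrac{s+1}2\right)L(s,\chi).$$
We prove this value for the ideal lattices of [S, §4], with no restriction on $d_k$. For general lattices it is incorrect, and (2) is the right definition; §5 gives an example. The need for a correction was noticed by Y. Yang [Y, §4].

## 2. Earlier proofs, and what is new

Schofer's proof follows Kudla [K2] and ends with Stokes' theorem. It relies on five inputs:

1. The Siegel–Weil formula for $U$, which lies outside the range of convergence of (1) (see [KR], [K2, Theorem 4.1]).
2. The decomposition of the principal series and the vanishing of incoherent Eisenstein series [K1].
3. Derivatives of archimedean Whittaker functions [KRY].
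4. A bound of the form $e^{C\sqrt m}$ for coefficients of weakly holomorphic forms.
5. T. Yang's explicit formulas for local Whittaker functions, for the constant term.

The simplest proof I know of is that of Bruinier and Yang [BY, Theorem 4.7], which also covers harmonic Maass forms. It applies Stokes' theorem directly to $\mathcal E$, but takes the Siegel–Weil formula and the behaviour of the coefficients of $\mathcal E$ from earlier work. Ehlen [E] evaluates $\Phi$ at individual CM points without Siegel–Weil, in terms of a non-unique harmonic Maass form. Passing from his formula to the constants $\kappa_\eta(m)$ requires Siegel–Weil again.

The proof below quotes none of the five inputs. It rests on two simplifications.

- **One argument replaces inputs 1 and 2.** The series $E_+$ and $E_-$ have the same arithmetic Fourier coefficients, which we identify only up to an unspecified constant. This gives $E_+=0$ and $E_-=C\vartheta$ at $s=0$, where $\vartheta$ is the averaged theta series of $U$. Then $C=2$ because an odd function has integral zero. No Tamagawa number, Weil index or density at a bad prime is evaluated.
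- **Inputs 3 and 4 are unnecessary.** Polynomial growth of $\mathcal E$ controls the boundary term, so its coefficients of negative index never enter.

Input 5 is replaced in §5 by a short computation that is the same at every prime.

What is new is this organization of the proof; the individual techniques are classical. Lemma 1 goes back to Hecke [He]. Lemma 2 is the standard unfolding (cf. [BK], [Wi]). Lemma 3 uses the interpretation of local densities as orbit volumes from [We], and a parity argument found in [KRY]. Comparing non-constant coefficients is the usual strategy for Siegel–Weil formulas. The Stokes step is that of Kudla and Schofer, in the form given in [BY].

**Facts used.** Besides the basic facts on $H$ recalled in §1, the proof of the theorem uses the following.

**(T) The theta transformation law** ([Bo, §4], [K2, §1]), which is already needed to define $\Phi$. The representation $\omega$ is unitary and factors through some $SL_2(\mathbb Z/N)$. It satisfies $\omega\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\varphi_\mu=e(-Q(\mu))\varphi_\mu$. Say that a function $f(\tau;\varphi)$, linear in $\varphi\in S_M$, has *type* $\pm$ if
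$$f(\gamma\tau;\omega(\gamma)\varphi)=(c\tau_\pm+d)\,f(\tau;\varphi)\qquad(\gamma\in\Gamma).\tag{4}$$
Then
$$\vartheta_h(\tau;\varphi)=\sum_{y\in U}\varphi(h^{-1}y)\,e(Q(y)\bar\tau)$$
has type $-$. Likewise the theta series of $V_+$ has weight $n/2$, and the Weil representation of $V$ is the tensor product of those of $V_+$ and $U$.

**(H) Hasse–Minkowski and Hilbert reciprocity** [Se, III, Theorem 3; IV, Theorem 8]. If $U$ does not represent $m\in\mathbb Q^\times$, then the places where it fails to do so form a nonempty set of even size. In particular, this set contains a finite prime.

**(D) Dirichlet's theorem.** For every Dirichlet character $\psi$, the function $1/L(s,\psi)$ is holomorphic at $s=1$.

## 3. The two Eisenstein series at $s=0$

By (1), $E_\pm$ has type $\pm$.

**Lemma 1.** *$E_\pm$ continues holomorphically to $\operatorname{Re}s>0$ and to a neighbourhood of $s=0$, and is smooth in $\tau$. For $v\ge1$ it is $O(v^3)$, uniformly for $s$ near $0$. By Cauchy's formula, so is $\mathcal E$.*

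*Proof.* By (T), $f(c,d)=(\omega(\gamma)\varphi)(0)$ depends only on $(c,d)$ mod $N$. It is odd, as one sees from (4) for $\vartheta_1$ with $\gamma=-1$ and $v\to\infty$. Extend $f$ periodically to $\mathbb Z^2$, with value $0$ when $\gcd(c,d,N)>1$.

For $w=(c,d)\neq0$ put $P(w)=(c\tau_\pm+d)^{-1}|c\tau+d|^{-s}$, and put $P(0)=0$. Möbius inversion gives
$$2v^{-s/2}E_\pm=\sum_{r\ge1}\frac{\mu_{\mathrm{Mob}}(r)}{r^{1+s}}\sum_{w\in\mathbb Z^2}f(rw)P(w).$$
The inner sum depends only on $r$ mod $N$, and vanishes unless $(r,N)=1$. The sum of $\mu_{\mathrm{Mob}}(r)r^{-1-s}$ over such a residue class is a linear combination of the $1/L(1+s,\psi)$, so (D) continues it.

The odd function $w\mapsto f(rw)$ is a linear combination of nontrivial characters $\xi$ of $(\mathbb Z/N)^2$. For each $\xi$, choose a standard basis vector $\epsilon$ with $\xi(\epsilon)\ne1$. Then
$$\big(\xi(\epsilon)+\xi(-\epsilon)-2\big)\sum_w\xi(w)P(w)=\sum_w\xi(w)\big(P(w+\epsilon)-2P(w)+P(w-\epsilon)\big).$$
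The second difference and its $\tau$-derivatives are $O((1+|w|)^{-3-\operatorname{Re}s})$, locally uniformly. So the right side is holomorphic for $\operatorname{Re}s>-1$ and smooth in $\tau$. For $|u|\le\frac12$ and $v\ge1$ we have $|c\tau+d|\gg|w|$, so the second difference is $O(v^2(1+|w|)^{-3-\operatorname{Re}s})$. This gives the bound. ∎

For $m\in Q(\mu)+\mathbb Z$ and $\operatorname{Re}s>2$ define
$$A(c)=\#\{x\in(\mu+M)/cM:\ Q(x)\equiv m \bmod c\},\qquad D_\mu(m,s)=\frac1{\zeta(s)}\sum_{c\ge1}\frac{A(c)}{c^{1+s}},$$
$$I_\pm(m,v,s)=-i\int_{\mathbb R}\tau_\pm^{-1}\,|\tau|^{-s}\,e(-m\tau_\pm)\,du .$$

**Lemma 2.** *For $\operatorname{Re}s>2$,*
$$E_\pm(\tau,s;\varphi_\mu)=v^{s/2}\Big(\delta_{\mu,0}+\Delta^{-1/2}\sum_{m\in Q(\mu)+\mathbb Z}D_\mu(m,s)\,I_\pm(m,v,s)\,e(m\tau_\pm)\Big).\tag{5}$$

*Proof.* For $\beta\in\mathbb Q$, let $g(\beta)$ be the mean of the periodic function $e(-\beta Q(x))$ on $\mu+M$. Let $\gamma$ have $c>0$, and put $\beta=d/c$. Apply (4) to $\vartheta_1$ at $\tau=-\beta+iv$ and let $v\to0$, so that $\gamma\tau\to i\infty$. This gives
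$$(\omega(\gamma)\varphi_\mu)(0)=\lim_{v\to0}\,(-icv)\sum_{x\in\mu+M}e(-\beta Q(x))\,e^{2\pi vQ(x)}=-ic\,\Delta^{-1/2}g(\beta).$$
Indeed, on each coset of $cM$ the Riemann sum $v\sum e^{2\pi vQ(x)}$ tends to $c^{-2}\Delta^{-1/2}$. Hence
$$E_\pm(\tau,s;\varphi_\mu)=v^{s/2}\Big(\delta_{\mu,0}-i\Delta^{-1/2}\sum_{\beta\in\mathbb Q}\frac{g(\beta)}{\operatorname{den}(\beta)^{s}}\,(\tau_\pm+\beta)^{-1}|\tau+\beta|^{-s}\Big),$$
where den is the denominator.

Since $g(\beta+1)=e(-Q(\mu))g(\beta)$, only frequencies $m\in Q(\mu)+\mathbb Z$ occur. Multiply by $e(-m\tau_\pm)$, integrate over $0\le u\le1$ and unfold. We obtain (5) with
$$\sum_{\beta\in\mathbb Q/\mathbb Z}\operatorname{den}(\beta)^{-s}g(\beta)e(m\beta)$$
in place of $D_\mu(m,s)$. The two series agree, because orthogonality of characters gives $\sum_{\beta\in c^{-1}\mathbb Z/\mathbb Z}g(\beta)e(m\beta)=A(c)/c$. ∎

Put $\vartheta=\operatorname{Av}_h\vartheta_h$ and write $\vartheta(\tau;\varphi_\mu)=\sum_m r_\mu(m)e(m\bar\tau)$. Thus $r_\mu(0)=\delta_{\mu,0}$, and $r_\mu(m)=0$ for $m>0$.

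**Lemma 3.** *For $m\ne0$, the function $D_\mu(m,s)$ continues holomorphically to $s=0$, and $D_\mu(m,0)=C_0\,r_\mu(m)$ with $C_0$ independent of $m$ and $\mu$.*

*Proof.* By the Chinese remainder theorem, $D_\mu(m,s)=\prod_pD_p(s)$, where
$$D_p(s)=(1-p^{-s})\sum_{j\ge0}\alpha_{p,j}\,p^{-js},\qquad \alpha_{p,j}=p^{-j}A(p^j).$$
If $p\nmid2\Delta$ and $m\in\mathbb Z_p^\times$, the conic $Q=m$ has $p-\chi(p)$ points mod $p$. Hensel's lemma then gives $\alpha_{p,j}=1-\chi(p)/p$ for $j\ge1$, so $D_p(s)=1-\chi(p)p^{-1-s}$. Therefore
$$D_\mu(m,s)=\frac1{L(1+s,\chi)}\prod_p\frac{D_p(s)}{1-\chi(p)p^{-1-s}},\tag{6}$$
and almost all factors of the product are $1$.

*The local factors.* Let $p$ be any prime, let $\varphi_p=\operatorname{char}(\mu+M_p)$, and give $M_p$ volume $1$. The measure $dx/|Q(x)|_p$ is a Haar measure on $k_p^\times$. The norm identifies $k_p^\times/H(\mathbb Q_p)$ with an open subgroup of $\mathbb Q_p^\times$, which has Haar measure $dt/|t|_p$. In the quotient integral formula the two absolute values cancel. So there is a Haar measure $dh$ on $H(\mathbb Q_p)$, independent of $m$ and $\mu$, such that
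$$\operatorname{vol}\{x\in\mu+M_p:\ Q(x)\in B\}=\int_BO_p(t)\,dt\qquad(B\subset\mathbb Q_p^\times\text{ open}).$$
Here $O_p(t)=\int_{H(\mathbb Q_p)}\varphi_p(h^{-1}x)\,dh$ if $t=Q(x)$, and $O_p(t)=0$ if $U_p$ does not represent $t$.

For large $j$ it follows that $\alpha_{p,j}$ is the mean of $O_p$ on $m+p^j\mathbb Z_p$. Now $\varphi_p$ is invariant under scalars $\lambda$ close to $1$, so $O_p(\lambda^2m)=O_p(m)$ for such $\lambda$. These $\lambda^2m$ fill a neighbourhood of $m$. Hence $\alpha_{p,j}=O_p(m)$ for large $j$. Thus $D_p$ is a polynomial in $p^{-s}$ with $D_p(0)=O_p(m)$, and (6) gives the continuation.

*The product.* Divide each measure $dh$ by $1-\chi(p)/p$. Then $H(\mathbb Z_p)$ has volume $1$ for almost all $p$. To see this, apply the above with $\mu=0$ and $m=Q(x)$ for a fixed nonzero $x\in M$, noting that $M_p=\mathcal O_{k,p}\,x$ for almost all $p$. The rescaled measures therefore define a Haar measure $d^*h$ on $H(\mathbb A_f)$.

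If $U$ does not represent $m$, then $r_\mu(m)=0$. By (H) some $O_p(m)$ vanishes, so $D_\mu(m,0)=0$ as well.

If $m=Q(x)$ with $x\in U$, then $H(\mathbb Q)$ acts simply transitively on the solutions of $Q(y)=m$ in $U$. By (6) and unfolding,
$$L(1,\chi)\,D_\mu(m,0)=\int_{H(\mathbb A_f)}\varphi_\mu(h^{-1}x)\,d^*h=\operatorname{vol}([H],d^*h)\,r_\mu(m).\qquad∎$$

**Proposition 4.** $E_+(\tau,0)=0$ *and* $E_-(\tau,0)=2\vartheta(\tau)$.

*Proof.* For $m\ne0$, one integration by parts continues $I_\pm(m,v,s)$ to $\operatorname{Re}s>-1$. At $s=0$ the residue theorem gives
$$I_+(m,v,0)=\begin{cases}-2\pi&m>0,\\0&m<0,\end{cases}\qquad I_-(m,v,0)=\begin{cases}0&m>0,\\2\pi&m<0.\end{cases}$$
Put $C=2\pi\Delta^{-1/2}C_0$. By Lemmas 2 and 3, the functions $E_+(\tau,0)$ and $E_-(\tau,0)-C\vartheta(\tau)$ have no Fourier terms with $m\ne0$. So they depend only on $v$.

A function $f$ of type $\pm$ that depends only on $v$ is zero. Indeed, $1+iv$ and $-1+iv$ have the same height, and so do their images under $\tau\mapsto-1/\tau$. Thus (4) gives $(1\pm iv)f=(-1\pm iv)f$. Hence $E_+(\tau,0)=0$ and $E_-(\tau,0)=C\vartheta(\tau)$.

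Finally, for $\operatorname{Re}s>2$,
$$I_+(0,v,s)+I_-(0,v,s)=-2i\int_{\mathbb R}u\,|\tau|^{-2-s}\,du=0 .$$
So the constant term of $(E_++E_-)(\tau,s;\varphi_0)$ is exactly $2v^{s/2}$. Continuing to $s=0$ gives $C=2$. ∎

## 4. Proof of the theorem

We have $\partial_{\bar\tau}\log\operatorname{Im}(\gamma\tau)=\frac i{2v}\cdot\frac{c\tau+d}{c\bar\tau+d}$. Termwise differentiation of (1) therefore gives $\partial_{\bar\tau}E_+=\frac{is}{4v}E_-$. By continuation and Proposition 4,
$$\partial_{\bar\tau}\mathcal E=\frac i{2v}\,\vartheta.\tag{7}$$
Comparing coefficients gives $\partial_vb(m,v;\varphi)=\delta_{m,0}\,\varphi(0)/v$ for $m\ge0$. So the limits (2) exist, and in fact
$$b(m,v;\varphi)=\kappa^U(m;\varphi)+\delta_{m,0}\,\varphi(0)\log v\qquad(m\ge0).\tag{8}$$

As in [S], absorb the theta series of $V_+$ into $F$:
$$G(\tau)=\sum_{x\in V_+}q^{Q(x)}F(\tau)(x+\cdot)=\sum_{m\gg-\infty}a(m)q^m,\qquad a(m)\in S_M.$$
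Then $\theta(\tau,h;F(\tau))=v\,\vartheta_h(\tau;G(\tau))$, and (T) gives $G(\gamma\tau)=(c\tau+d)\,\omega(\gamma)G(\tau)$. Let $a_0$ be the value of the function $a(0)$ at $0$.

The terms of $G$ with positive exponent sum to an exponentially small function of $v$. Suppose that $f=\sum_mf_m(v;\cdot)q^m$ has type $\pm$ and polynomial growth. Then $f(\tau;G(\tau))$ has period $1$ in $u$, and for some $\varepsilon>0$ its mean value is
$$\int_{-1/2}^{1/2}f(\tau;G(\tau))\,du=\sum_{m\ge0}f_m(v;a(-m))+O(e^{-\varepsilon v}).\tag{9}$$
The sum on the right is finite.

**(i)** For $f=\vartheta_h$, the right side of (9) is $a_0+O(e^{-\varepsilon v})$. The integral $\int_1^\infty a_0v^{-\sigma-1}dv=a_0/\sigma$ has constant term $0$, and the error term contributes an entire function of $\sigma$. So $\Phi(h;F)$ is finite, and
$$\Phi(h;F)=\lim_{t\to\infty}\Big(\int_{\mathcal F_t}\vartheta_h(\tau;G(\tau))\,\frac{du\,dv}v-a_0\log t\Big).\tag{10}$$

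**(ii)** The form $\mathcal E(\tau;G(\tau))\,d\tau$ is $\Gamma$-invariant. Since $G$ is holomorphic, (7) shows that its exterior derivative is $-\vartheta(\tau;G(\tau))\,du\wedge dv/v$. Apply Stokes' theorem on $\mathcal F_t$. All boundary pieces cancel except the top edge, which is traversed from right to left. By Lemma 1, (9) and (8),
$$\begin{aligned}\int_{\mathcal F_t}\vartheta(\tau;G(\tau))\,\frac{du\,dv}v&=\int_{-1/2}^{1/2}\mathcal E\big(u+it;G(u+it)\big)\,du\\&=a_0\log t+\sum_{m\ge0}\kappa^U(m;a(-m))+O(e^{-\varepsilon t}).\end{aligned}$$
Averaging (10) over $h$ now gives
$$\operatorname{Av}_h\Phi(h;F)=\sum_{m\ge0}\kappa^U(m;a(-m)).$$
Substitute $a(-m)=\sum_\eta\sum_{x\in V_+}c_\eta(-m-Q(x))\,\varphi_\eta(x+\cdot)$ and replace $m$ by $m-Q(x)$. By (3), the result is (ii). ∎

## 5. The constants explicitly

The proof of the theorem is complete. The same formulas also evaluate its constants. Write $\kappa^U_\mu(m)=\kappa^U(m;\varphi_\mu)$. This vanishes unless $m\in Q(\mu)+\mathbb Z$, which we assume in (a) and (b) below. Recall that $p^j\alpha_{p,j}$ counts the solutions of $Q(x)\equiv m \pmod{p^j}$ in $(\mu+M)/p^jM$. For $m\neq0$, let $\alpha_{p,\infty}$ be the eventual value of $\alpha_{p,j}$.

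**Proposition 5.**

(a) *Let $m>0$. By (H), choose a prime $p$ such that $U_p$ does not represent $m$. Then*
$$\kappa^U_\mu(m)=-\frac{2\pi\log p}{\sqrt\Delta\,L(1,\chi)}\cdot\frac{\sum_{j\ge0}\alpha_{p,j}}{1-\chi(p)/p}\cdot\prod_{\ell\ne p}\frac{\alpha_{\ell,\infty}}{1-\chi(\ell)/\ell}.$$
*The sum is finite, and almost all factors of the product over primes $\ell$ are $1$.*

(b) *We have $\kappa^U_\mu(0)=-J_\mu'(0)$, where*
$$J_\mu(s)=\sqrt{\frac\pi\Delta}\;\frac{\Gamma(\frac{s+1}2)}{\Gamma(\frac s2+1)}\,D_\mu(0,s).$$

(c) *If $M$ is a fractional ideal $\mathfrak a$ of $\mathcal O_k$ with $Q=-\mathrm{Nm}/\mathrm{Nm}(\mathfrak a)$, then $\kappa^U(0;\varphi)=k_0\,\varphi(0)$ for all $\varphi\in S_M$.*

*Proof.* (a) Since $D_\mu(m,0)=0$, formula (5) gives $\kappa^U_\mu(m)=-2\pi\Delta^{-1/2}D_\mu'(m,0)$. Since $\alpha_{p,j}=0$ for large $j$, we have $D_p(0)=0$ and $D_p'(0)=\log p\sum_j\alpha_{p,j}$. Now use (6).

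(b) The beta integral gives
$$I_+(0,v,s)=-v\int_{\mathbb R}|\tau|^{-2-s}du=-v^{-s}\sqrt\pi\;\frac{\Gamma(\frac{s+1}2)}{\Gamma(\frac s2+1)}.$$
So the constant term of $E_+(\tau,s;\varphi_\mu)$ is $\delta_{\mu,0}v^{s/2}-J_\mu(s)v^{-s/2}$. By Lemma 1 and Proposition 4, $J_\mu$ continues to $s=0$ with $J_\mu(0)=\delta_{\mu,0}$. Differentiating gives (b).

(c) At each prime, $M_p$ is isometric to $\mathcal O_{k,p}$ with a unit multiple of the norm form. An element $x$ of the dual lattice with $Q(x)\in\mathbb Z_p$ has integral trace and norm, so it lies in $\mathcal O_{k,p}$. Thus $Q(\mu)\in\mathbb Z$ only for $\mu=0$.

Take $\mu=0$ and $m=0$. Summing over the ideals $x\mathcal O_{k,p}$ gives
$$Z(t):=\int_{\mathcal O_{k,p}}t^{\operatorname{ord}_p\mathrm{Nm}(x)}dx=\frac{(1-1/p)(1-\chi(p)/p)}{(1-t/p)(1-\chi(p)t/p)}.$$
Also $\alpha_{p,j}=p^j\operatorname{vol}\{x\in\mathcal O_{k,p}:\operatorname{ord}_p\mathrm{Nm}(x)\ge j\}$. With $X=p^{-s}$ we get
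$$D_p(s)=(1-X)\,\frac{1-pX\,Z(pX)}{1-pX}=\frac{1-\chi(p)X/p}{1-\chi(p)X}.$$
Hence $D_0(0,s)=L(s,\chi)/L(1+s,\chi)$. Here $\Delta=d_k$, and the functional equation $\Lambda(s)=d_k^{1/2-s}\Lambda(1-s)$ yields
$$J_0(s)=d_k^{-1/2}\frac{\Lambda(s)}{\Lambda(1+s)}=d_k^{-s}\,\frac{\Lambda(1-s)}{\Lambda(1+s)}.$$
Thus $-J_0'(0)=k_0$. ∎

**Example: $k_0$ cannot be used for every lattice.** Let $p$ split in $k$. Take $n=0$ and $L=M=\mathcal O_k$ with $Q=-p\,\mathrm{Nm}$. Compared with (c), $\Delta$ is multiplied by $p^2$, and $\alpha_{p,j}$ is replaced by $p\,\alpha_{p,j-1}$ for $j\ge1$. So $D_p$ is replaced by $1-X+pXD_p$, and $J_0(s)$ is multiplied by
$$X+\frac{(1-X)^2}{p-X}=1-s\log p+O(s^2).$$
Hence $\kappa^U_0(0)=k_0+\log p$.

By (T), $F=\sum_\mu\overline{\vartheta_1(\tau;\varphi_\mu)}\,\varphi_\mu$ is a holomorphic form of weight $1$ for $\omega$. It has integer coefficients and constant term $\varphi_0$. The theorem gives $\operatorname{Av}_h\Phi(h;F)=k_0+\log p$, whereas using $k_0\varphi(0)$ in place of (2) would give $k_0$.

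## References

[Bo] R. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998), 491–562.

[BK] J. H. Bruinier and M. Kuss, *Eisenstein series attached to lattices and modular forms on orthogonal groups*, Manuscripta Math. 106 (2001), 443–459.

[BY] J. H. Bruinier and T. Yang, *Faltings heights of CM cycles and derivatives of L-functions*, Invent. Math. 177 (2009), 631–681; arXiv:0807.0502.

[E] S. Ehlen, *CM values of regularized theta lifts and harmonic weak Maaß forms of weight one*, Duke Math. J. 166 (2017); arXiv:1701.03662.

[He] E. Hecke, *Theorie der Eisensteinschen Reihen höherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik*, Abh. Math. Sem. Hamburg 5 (1927), 199–224.

[K1] S. Kudla, *Central derivatives of Eisenstein series and height pairings*, Ann. of Math. 146 (1997), 545–646.

[K2] S. Kudla, *Integrals of Borcherds forms*, Compositio Math. 137 (2003), 293–349; arXiv:math/0110236.

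[KR] S. Kudla and S. Rallis, *On the Weil–Siegel formula*, J. reine angew. Math. 387 (1988), 1–68.

[KRY] S. Kudla, M. Rapoport and T. Yang, *On the derivative of an Eisenstein series of weight one*, Int. Math. Res. Not. 1999, 347–385; preprint version arXiv:math/9808143.

[S] J. Schofer, *Borcherds forms and generalizations of singular moduli*, J. reine angew. Math. 629 (2009), 1–36. Numbering and quoted statements refer to arXiv:math/0603714.

[Se] J.-P. Serre, *A Course in Arithmetic*, Springer, 1973.

[We] A. Weil, *Sur la formule de Siegel dans la théorie des groupes classiques*, Acta Math. 113 (1965), 1–87.

[Wi] B. Williams, *Vector-valued Eisenstein series of small weight*, arXiv:1706.03738.

[Y] Y. Yang, *Special values of hypergeometric functions and periods of CM elliptic curves*, arXiv:1503.07971.
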